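\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\loce}{\equiv_L}

\begin{document}

\title[Reducing $\ell_\infty$ to uniform homeomorphism]
{An elementary reduction of $\ell_\infty$ to the uniform homeomorphism
relation between separable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Borel reducibility makes it possible to compare the difficulty of
classification problems, and for separable Banach spaces several such
comparisons are complete. Isomorphism and Lipschitz isomorphism are
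complete analytic equivalence relations, by the work of Ferenczi, Louveau,
and Rosendal \cite{FLR}. Rosendal \cite{Ro} identified the equivalence of
bases with the complete $K_\sigma$ equivalence relation. The latter is
represented by $\ell_\infty$, the relation that holds between two real
sequences when their difference is bounded.

Less is known about uniform homeomorphism. Gao, Jackson, and Sar\i\
\cite{GJS} proved that it is at least as complex as $\ell_\infty$, and that
$\ell_\infty$ is the exact complexity of the related notion of local
equivalence (see Section~\ref{sec:pre} for the definitions). Their main
theorems are the following.

\begin{thm}\label{thm:main1}
There is a Borel assignment $\vec x\mapsto S_{\vec x}$ of separable Banach
spaces to the elements of $\R^\omega$ such that, for all
$\vec x,\vec y\in\R^\omega$, these four statements are equivalent:
\begin{enumerate}
\item[(a)] $\vec x-\vec y\in\ell_\infty$;
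\item[(b)] $S_{\vec x}$ is uniformly homeomorphic to $S_{\vec y}$;
\item[(c)] $S_{\vec x}$ is isomorphic to $S_{\vec y}$;
\item[(d)] $S_{\vec x}$ is locally equivalent to $S_{\vec y}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:main2}
The relation $\ell_\infty$ and the local equivalence of separable Banach
spaces are Borel reducible to each other.
\end{thm}

In this paper we give short, self-contained proofs of both. (The further
results of \cite{GJS}, on special classes and on nonisomorphic uniformly
homeomorphic spaces, are not considered.)

The earlier reductions use sums of finite-dimensional $\ell_p$ spaces in
which the parameter determines the exponents. This scheme goes back to
Rosendal. Ferenczi and Galego \cite{FG} applied it to isomorphism and
Lipschitz isomorphism, using a theorem of Casazza and Kalton on
unconditional bases. The proof of Theorem~\ref{thm:main1} in \cite{GJS},
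which is the closest to ours, has three stages. First $\ell_\infty$ is
reduced to its restriction to a product of bounded intervals, and these are
mapped onto intervals of exponents. Next, Ribe's theorem \cite{Ri}, that
uniformly homeomorphic spaces are locally equivalent, turns the problem
into a linear one. Finally the spaces are told apart by known estimates for
the Rademacher type constants of $\ell_p^n$.

We make two changes. The first is to fix the exponents and let $\vec x$
enter only through weights, in norms of the form
$(\|v\|_2^2+w^2\|v\|_p^2)^{1/2}$. Arbitrary positive weights are allowed,
so no preliminary reduction is needed. Moreover, (a) now says that two
norms are termwise comparable, and all the $S_{\vec x}$ lie in one space,
where they are spanned by vectors depending continuously on $\vec x$. The
second change is to use the Enflo type constants $\tau_n$, which involve
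only distances. Their invariance follows from the triangle inequality, so
Ribe's theorem is not needed, and the estimates we require of them follow
from Parseval's identity and H\"older's inequality. The coordinates of
$\vec x$ can then be read off as limits of the suitably normalized numbers
$\tau_n(S_{\vec x})$.

The ingredients are classical. The inequality between the diagonals and the
edges of a cube, and its use against uniform homeomorphisms, are due to
Enflo \cite{En}. The Lipschitz estimate at large distances is due to Corson
and Klee \cite{CK}. Weighted combinations of an $\ell_p$ norm and an
$\ell_2$ norm go back to Rosenthal \cite{Rt}, and $\ell_2$-sums of spaces
$\ell_{p_i}^{n_i}$ with $p_i\to2$ rapidly to Johnson \cite{Jo}. Anisca
\cite{An} reduced the simpler relation $E_0$ to isomorphism between the
subspaces of any non-Hilbertian asymptotically Hilbertian space, a class
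that includes Johnson's examples. Our proof of the upper bound in
Theorem~\ref{thm:main2} is a more direct form of an idea from \cite{GJS},
that of recording distances to a countable net of finite-dimensional
spaces.

Section~\ref{sec:pre} fixes the terminology, and Section~\ref{sec:enflo}
contains the two facts we need about $\tau_n$. The spaces $S_{\vec x}$ are
constructed, and Theorem~\ref{thm:main1} is proved, in
Section~\ref{sec:cons}. Section~\ref{sec:loc} is devoted to
Theorem~\ref{thm:main2}.

\section{\label{sec:pre}Preliminaries on codings and the local equivalence}

All spaces are real. We write $\vec x=(x(k))_{k\in\omega}$ for elements of
$\R^\omega$. Given equivalence relations $E$ and $F$ on standard Borel
spaces, $E$ is \emph{Borel reducible} to $F$ if some Borel map $\pi$
satisfies $a\,E\,b\iff\pi(a)\,F\,\pi(b)$ for all $a,b$.

Our proofs apply to both of the codings used in \cite{GJS}. The first is
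the set $\B$ of closed linear subspaces of $C[0,1]$, with the Borel
structure generated by the sets $\{X: X\cap U\neq\emptyset\}$ for
$U\subseteq C[0,1]$ open. By the Banach--Mazur theorem, each separable
Banach space is linearly isometric to a member of $\B$. The second is the
set $\B_b\subseteq\R^\omega$ of codes for spaces with a normalized monotone
basis. Here the code lists, in a fixed order, the norms of the finite
rational combinations of the basis vectors.

The \emph{Banach--Mazur distance} $d(X,Y)$ is the infimum of
$\|T\|\|T^{-1}\|$ over all isomorphisms $T:X\to Y$. A \emph{uniform
homeomorphism} is a bijection that is uniformly continuous together with
its inverse.

\begin{defn}
Banach spaces $X$ and $Y$ are \emph{locally equivalent}, written
$X\loce Y$, if for some $C<\infty$ each finite-dimensional subspace of
either one is at Banach--Mazur distance at most $C$ from a subspace of the
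other.
\end{defn}

We will use H\"older's inequality in the form
\begin{equation}\label{eq:holder}
\|v\|_2\le\|v\|_p\le m^{1/p-1/2}\|v\|_2
\qquad(v\in\R^m,\ 1\le p\le2).
\end{equation}

\section{\label{sec:enflo}The Enflo type constants}

Let $Q_n=\{-1,1\}^n$, and for $\ep\in Q_n$ let $\ep^j$ be the result of
changing the sign of the $j$-th coordinate. For a Banach space $X$, a map
$f:Q_n\to X$, and $1\le p\le 2$, we measure the diagonals and the edges of
$f$ by
\[
D_p(f)=\Big(\sum_{\ep}\|f(\ep)-f(-\ep)\|^p\Big)^{1/p},\qquad
E_p(f)=\Big(\sum_{\ep}\sum_{j=1}^n\|f(\ep)-f(\ep^j)\|^p\Big)^{1/p}.
\]

\begin{defn}
$\tau_n(X)$ is the least $\tau\ge0$ such that $D_2(f)\le\tau E_2(f)$ for
all $f:Q_n\to X$.
\end{defn}

Changing the $n$ signs one at a time shows that $\tau_n(X)\le n$. If $T$ is
a linear embedding of $X$ into $Y$, then clearly
\begin{equation}\label{eq:emb}
\tau_n(X)\le\|T\|\|T^{-1}\|\,\tau_n(Y).
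\end{equation}
Since $D_2(f)^2$ and $E_2(f)^2$ are additive over the summands of an
$\ell_2$-sum, we also have
\begin{equation}\label{eq:sum}
\tau_n\Big(\big(\textstyle\sum_j\oplus X_j\big)_2\Big)=\sup_j\tau_n(X_j).
\end{equation}

\begin{lem}\label{lem:inv}
If $X$ and $Y$ are locally equivalent or uniformly homeomorphic, then there
is a $C$ such that $\tau_n(X)\le C\tau_n(Y)$ and $\tau_n(Y)\le C\tau_n(X)$
for all $n$.
\end{lem}

\begin{proof}
Every $f:Q_n\to X$ takes its values in a finite-dimensional subspace, so
the case of local equivalence follows from \eqref{eq:emb}.

Let $\phi:X\to Y$ be a uniform homeomorphism. Choose $L$ so that $\phi$ and
$\phi^{-1}$ both send points at distance at most $1/L$ to points at
distance at most $1$. Cutting the segment from $u$ to $v$ into
$\lfloor L\|u-v\|\rfloor+1$ equal pieces gives
$\|\phi(u)-\phi(v)\|\le L\|u-v\|+1$, and likewise for $\phi^{-1}$. Given
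$f:Q_n\to X$ and $t>0$, put $g=\phi\circ(tf)$. Then
\[
tD_2(f)\le LD_2(g)+O(1)\le L\tau_n(Y)E_2(g)+O(1)
\le L^2\tau_n(Y)\,tE_2(f)+O(1),
\]
where the terms $O(1)$ do not depend on $t$. Dividing by $t$ and letting
$t\to\infty$ gives $\tau_n(X)\le L^2\tau_n(Y)$. The other inequality is
symmetric.
\end{proof}

The first part of the next lemma is Enflo's inequality. The second is a
crude bound, which suffices because it tends to $1$ as $p\to2$.

\begin{lem}\label{lem:lp}
For all $n\ge1$ we have $\tau_n(\ell_2)\le1$, and
$\tau_n(\ell_p)\le 8^{n(1/p-1/2)}$ for $1\le p\le2$.
\end{lem}

\begin{proof}
Expand $g:Q_n\to\R$ as $g(\ep)=\sum_Ac_A\prod_{j\in A}\ep_j$, where $A$
ranges over the subsets of $\{1,\dots,n\}$. By Parseval's identity,
\[
D_2(g)^2=2^{n+2}\sum_{|A|\text{ odd}}c_A^2
\le2^{n+2}\sum_A|A|\,c_A^2=E_2(g)^2.
\]
So $\tau_n(\R)\le1$, and $\tau_n(\ell_2)\le1$ by \eqref{eq:sum}.

Put $\theta=1/p-1/2$. By \eqref{eq:holder},
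$D_p(g)\le2^{n\theta}D_2(g)\le2^{n\theta}E_2(g)\le2^{n\theta}E_p(g)$.
Taking $p$-th powers and summing over coordinates, we get
$D_p(f)\le2^{n\theta}E_p(f)$ for every $f:Q_n\to\ell_p$. Using
\eqref{eq:holder} again,
\[
D_2(f)\le D_p(f)\le2^{n\theta}E_p(f)
\le2^{n\theta}(n2^n)^{\theta}E_2(f)\le8^{n\theta}E_2(f).\qedhere
\]
\end{proof}

\section{\label{sec:cons}The uniform homeomorphism on a family of weighted
sums}

Put $d_0=2$ and $n_0=1$, and for $i\ge1$ define
\[
d_i=i^2d_{i-1},\qquad n_i=d_i^{\,3n_{i-1}},\qquad
\frac1{p_i}=\frac12+\frac1{3n_{i-1}}.
\]
Then $1<p_i<2$ and $n_i^{1/p_i-1/2}=d_i$. The purpose of this choice is
that
\begin{equation}\label{eq:others}
\tau_{n_i}\big(\ell_{p_j}^{n_j}\big)\le d_{i-1}
\qquad\text{for all } i,j\ge1 \text{ with } j\ne i.
\end{equation}
Indeed, if $j<i$, then $d(\ell_{p_j}^{n_j},\ell_2^{n_j})\le d_j\le d_{i-1}$
by \eqref{eq:holder}, and we apply \eqref{eq:emb} and Enflo's inequality.
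If $j>i$, then Lemma~\ref{lem:lp} gives the bound
$8^{n_i/(3n_{j-1})}\le2\le d_{i-1}$.

For $w>0$ let $X_i(w)$ be $\R^{n_i}$ with the norm
\[
\|v\|=\big(\|v\|_2^2+w^2\|v\|_{p_i}^2\big)^{1/2}.
\]
We identify it with the subspace $\{(v,wv):v\in\R^{n_i}\}$ of
$\ell_2^{n_i}\oplus_2\ell_{p_i}^{n_i}$. Fix a sequence $(k_i)_{i\ge1}$ in
which every $k\in\omega$ occurs infinitely often. For $\vec x\in\R^\omega$
define
\[
S_{\vec x}=\Big(\sum_{i=1}^\infty\oplus\,X_i\big(w_i(\vec x)\big)\Big)_2,
\qquad\text{where}\quad w_i(\vec x)=\frac{e^{x(k_i)}}{i}.
\]

\begin{lem}\label{lem:limit}
For all $\vec x\in\R^\omega$ and $k\in\omega$,
\[
\lim_{\substack{i\to\infty\\ k_i=k}}\ \frac{i}{d_i}\,\tau_{n_i}(S_{\vec x})
=e^{x(k)}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:holder}, the norm of $X_i(w)$ lies between
$(1+w^2)^{1/2}\|v\|_2$ and $(1+w^2d_i^2)^{1/2}\|v\|_2$. Hence, by
\eqref{eq:emb} and Enflo's inequality,
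\[
\tau_{n_i}(X_i(w))\le\Big(\frac{1+w^2d_i^2}{1+w^2}\Big)^{1/2}.
\]
Equality holds, as the map $f(\ep)=\ep$ shows: its diagonals have length
$2\sqrt{n_i}\,(1+w^2d_i^2)^{1/2}$ and its edges have length
$2(1+w^2)^{1/2}$. For $j\ne i$, on the other hand, $X_j(w)$ is a subspace
of $\ell_2^{n_j}\oplus_2\ell_{p_j}^{n_j}$. So
$\tau_{n_i}(X_j(w))\le d_{i-1}$ for every $w$, by \eqref{eq:sum} and
\eqref{eq:others}.

Now let $k_i=k$. By \eqref{eq:sum}, $(i/d_i)\,\tau_{n_i}(S_{\vec x})$ is
the maximum of
\[
\Big(\frac{i^2/d_i^2+e^{2x(k)}}{1+e^{2x(k)}/i^2}\Big)^{1/2}
\]
and a number not exceeding $i\,d_{i-1}/d_i=1/i$. Since $d_i\ge i^2$, this
maximum tends to $e^{x(k)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Assume (a), say $|x(k)-y(k)|\le M$ for all $k$. Then
$e^{-M}\le w_i(\vec x)/w_i(\vec y)\le e^M$ for all $i$, so the formal
identity is an isomorphism of $S_{\vec x}$ onto $S_{\vec y}$. Thus (a)
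implies (c), and clearly (c) implies both (b) and (d).

Assume (b) or (d). By Lemma~\ref{lem:inv}, the numbers
$\tau_n(S_{\vec x})$ and $\tau_n(S_{\vec y})$ are within a factor $C$ of
each other, with $C$ independent of $n$. By Lemma~\ref{lem:limit} the same
is true of $e^{x(k)}$ and $e^{y(k)}$ for every $k$. This is (a).

It remains to see that the family is Borel. Each $S_{\vec x}$ is a subspace
of the separable space
\[
Z=\Big(\sum_{i=1}^\infty\oplus\,
\big(\ell_2^{n_i}\oplus_2\ell_{p_i}^{n_i}\big)\Big)_2,
\]
which we embed isometrically in $C[0,1]$ once and for all. The vectors
\[
\big(1+w_i(\vec x)^2\big)^{-1/2}\big(e_l,\,w_i(\vec x)e_l\big)
\in\ell_2^{n_i}\oplus_2\ell_{p_i}^{n_i}\qquad(i\ge1,\ 1\le l\le n_i)
\]
form a normalized $1$-unconditional, hence monotone, basis of $S_{\vec x}$.
Each finite rational combination of them is a continuous function of
$\vec x$ with values in $Z$. So the code of $S_{\vec x}$ in $\B_b$ is
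continuous in $\vec x$. Also, $S_{\vec x}$ meets an open set $U$ exactly
when one of these combinations lies in $U$, which is an open condition on
$\vec x$. So $\vec x\mapsto S_{\vec x}$ is Borel as a map into $\B$ as
well.
\end{proof}

\begin{remark}
In fact $\log d(S_{\vec x},S_{\vec y})=\sup_k|x(k)-y(k)|$. The inequality
$\ge$ follows from \eqref{eq:emb} and Lemma~\ref{lem:limit}. For the other,
the ratio of the norms of $X_i(w')$ and $X_i(w)$ lies between $1$ and
$w'/w$, so it suffices to rescale the formal identity to have norm one on
each summand.
\end{remark}

\section{\label{sec:loc}The complexity of the local equivalence}

Theorem~\ref{thm:main1} reduces $\ell_\infty$ to $\loce$ in either coding.
We now give the reduction in the opposite direction.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $(F_k)_{k\in\omega}$ enumerate the normed spaces $(\R^m,\|\cdot\|)$,
$m\ge1$, whose unit ball is a polytope with rational vertices. Every
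nonzero finite-dimensional normed space is at Banach--Mazur distance less
than $2$ from some $F_k$. Put
\[
c_k(X)=\inf\{d(F_k,G): G\text{ a subspace of }X,\ \dim G=\dim F_k\},
\]
with $\inf\emptyset=\infty$. We claim that $X\loce Y$ if and only if, for
some $C<\infty$,
\begin{equation}\label{eq:ck}
c_k(Y)\le Cc_k(X)\quad\text{and}\quad c_k(X)\le Cc_k(Y)
\qquad\text{for all }k.
\end{equation}
A constant witnessing $X\loce Y$ satisfies \eqref{eq:ck}, because $d$ is
submultiplicative. Conversely, assume \eqref{eq:ck} and let $G$ be a
nonzero finite-dimensional subspace of $X$. Choose $k$ with $d(F_k,G)<2$.
Then $c_k(Y)<2C$, so some subspace $H$ of $Y$ has $d(F_k,H)<2C$, and hence
$d(G,H)<4C$. By symmetry $X\loce Y$.

Define $\pi(X)\in\R^{\omega\times\omega}$ by
\[
\pi(X)(k,n)=\min\{n,\log c_k(X)\}.
\]
The truncation serves only to accommodate the value $\infty$. Condition
\eqref{eq:ck} says precisely that all coordinates of $\pi(X)-\pi(Y)$ are at
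most $\log C$ in absolute value. After identifying $\omega\times\omega$
with $\omega$, we see that $\pi$ reduces $\loce$ to $\ell_\infty$.

Finally we check that each $c_k$ is Borel. In either coding there is a
dense sequence $(u_j(X))$ in $X$ such that the norm of each finite rational
combination of the $u_j(X)$ is a Borel function of $X$. For $\B_b$, take
the rational combinations of the basis. For $\B$, use the
Kuratowski--Ryll-Nardzewski theorem \cite[Theorem 12.13]{Ke}: for a Polish
space $P$ there are Borel maps $u_j$, from the Effros Borel space of
nonempty closed subsets of $P$ to $P$, such that $\{u_j(X):j\in\omega\}$ is
a dense subset of $X$ for every $X$. Let $m=\dim F_k$. An embedding of
$F_k$ into $X$ can be scaled and then perturbed so that it sends the unit
vectors to terms of the dense sequence. Therefore $c_k(X)<r$ if and only if
there are a rational $s<r$ and indices $j_1,\dots,j_m$ such that
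\[
\|q\|_{F_k}\le\Big\|\sum_{l=1}^m q_l\,u_{j_l}(X)\Big\|\le s\|q\|_{F_k}
\qquad\text{for all }q\in\Q^m.
\]
This is a Borel condition on $X$.
\end{proof}

\end{document}
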